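\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mux}{\mu^{\times}}
\newcommand{\muh}{\widehat{\mu}^{\times}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\begin{document}

\title[Multiplicative $p$-adic approximation]
{Hausdorff and packing dimensions\\ for the exponents of\\ multiplicative $p$-adic approximation}
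\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. To an irrational $p$-adic number $\xi$ one attaches its irrationality exponent $\mu(\xi)$, together with an asymptotic exponent $\mux(\xi)$ and a uniform exponent $\muh(\xi)$ for the system
$$0<|xy|^{1/2}\le X,\qquad |y\xi-x|_p\le X^{-\omega}$$
in integers $x,y$. We compute the size of the level sets of these exponents:
\begin{enumerate}
\item For $2<\tau\le3$, the set where $\muh=\tau$ has Hausdorff dimension $\bigl(\sqrt2-\sqrt{(\tau-1)(\tau-2)}\bigr)^2/\tau^2$ and packing dimension $(3-\tau)/2$. Both dimensions jump from $1$ to $1/2$ at $\tau=2$.
\item Both dimensions are also obtained when $\mux$ and $\muh$ are prescribed together.
\item The pair $(\mu,\mux)$ takes every value allowed by the trivial inequalities $2\le\mu\le\mux\le2\mu$, on a set of Hausdorff dimension $2/\mux$.
\end{enumerate}
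This settles the dimension problem for the uniform exponent studied by Y.~Bugeaud and J.~Schleischitz, and completes their description of the values of $(\mu,\mux)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $p$ be a prime number and let $|\cdot|_p$ be the absolute value of $\Q_p$ with $|p|_p=1/p$. For $\xi\in\Q_p\setminus\Q$, the \emph{irrationality exponent} $\mu(\xi)$ is the supremum of the real numbers $\omega$ such that the system
\begin{equation}\label{classical}
0<\max(|x|,|y|)\le X,\qquad |y\xi-x|_p\le X^{-\omega}
\end{equation}
has a solution $(x,y)\in\Z^2$ for arbitrarily large $X$. The numerator and the denominator of a good $p$-adic approximation may have very different sizes, so it makes sense to replace their maximum by their geometric mean:
\begin{equation}\label{mult}
0<|xy|^{1/2}\le X,\qquad |y\xi-x|_p\le X^{-\omega}.
\end{equation}
The \emph{multiplicative exponent} $\mux(\xi)$ is the supremum of the $\omega$ such that \eqref{mult} has an integer solution for arbitrarily large $X$. The \emph{uniform multiplicative exponent} $\muh(\xi)$ is the supremum of the $\omega$ such that it has one for \emph{every} large $X$. In these definitions $x$ and $y$ need not be coprime.

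System \eqref{mult} belongs to the family of Littlewood-type problems. It is the subject of a conjecture of M.~Einsiedler and D.~Kleinbock \cite{EK07}, which D.~Badziahin and Y.~Bugeaud \cite{BB22} related to the $p$-adic Littlewood conjecture. The three exponents were compared by Y.~Bugeaud and J.~Schleischitz \cite{BS24}, whose article is the closest to ours. They satisfy the elementary inequalities
\begin{equation}\label{trivial}
2\le\mu(\xi)\le\mux(\xi)\le2\mu(\xi),\qquad 2\le\muh(\xi)\le\mux(\xi),
\end{equation}
and all three equal $2$ almost everywhere. We recall three further facts.
\begin{enumerate}
\item The set where $\mu\ge\omega$ has Hausdorff dimension $2/\omega$ for $\omega\ge2$. This is the $p$-adic Jarn\'ik--Besicovitch theorem \cite{Mel80}, and a covering argument gives the same value for $\mux$.
\item The ratio $\mux/\mu$ takes all values in $[1,2]$. The construction of \cite{BS24} which proves this requires the exponents to be large.
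\item The uniform exponent is not constant: it is shown in \cite{BS24} that $\muh\le(5+\sqrt5)/2$, and that $\muh=3$ for the Liouville number $\sum_{j\ge1}p^{j!}$.
\end{enumerate}
The size of the level sets of $\muh$ was left open in \cite{BS24}. For many uniform exponents, such questions can be approached through the variational principle of T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski \cite{DFSU24}. That principle concerns one-parameter flows, whereas \eqref{mult} involves two parameters, the sizes of $x$ and of $y$.

We now state our results. We write $\dimH$ and $\dimP$ for the Hausdorff and packing dimensions in the metric space $\Q_p$, which has dimension $1$. The empty set is given dimension $0$.

\begin{mainthm}[The uniform exponent]\label{MainA}
For $2<\tau\le3$, each of the sets $\{\xi:\muh(\xi)=\tau\}$ and $\{\xi:\muh(\xi)\ge\tau\}$ has Hausdorff dimension
\begin{equation}\label{defD}
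D(\tau):=\left(\frac{\sqrt2-\sqrt{(\tau-1)(\tau-2)}}{\tau}\right)^{2}
\end{equation}
and packing dimension $(3-\tau)/2$. In particular, both dimensions are $0$ for the set $\{\xi:\muh(\xi)\ge3\}$, and both are $1/2$ for the set $\{\xi:\muh(\xi)>2\}$.
\end{mainthm}

Formula \eqref{defD} may be compared with a theorem of Y.~Bugeaud and L.~Liao \cite{BL16}: the real numbers whose uniform exponent of approximation by $b$-adic fractions equals $\hat v\in[0,1]$ form a set of dimension $\bigl((1-\hat v)/(1+\hat v)\bigr)^2$. There the dimension is continuous at the generic value $\hat v=0$. In our situation, any improvement of the generic exponent costs half of the dimension.

Theorem~\ref{MainA} is obtained by optimizing a finer statement.

\begin{mainthm}[The two multiplicative exponents]\label{MainB}
Let $2<\tau\le\nu<\infty$ and put $E(\tau,\nu):=\{\xi:\muh(\xi)=\tau,\ \mux(\xi)=\nu\}$. If $(3-\tau)\nu>2$, then
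\begin{equation*}
\dimH E(\tau,\nu)=\frac{(3-\tau)\nu-2}{\nu(\nu-\tau)},
\qquad
\dimP E(\tau,\nu)=\frac{(3-\tau)\nu-2}{2(\nu-\tau)}.
\end{equation*}
Otherwise both dimensions are $0$.
\end{mainthm}

Our last result concerns the two asymptotic exponents. It shows that \eqref{trivial} lists all the constraints between them.

\begin{mainthm}[The two asymptotic exponents]\label{MainC}
Let $\omega,\nu$ be real numbers with $2\le\omega\le\nu\le2\omega$. The set $\{\xi:\mu(\xi)=\omega,\ \mux(\xi)=\nu\}$ has Hausdorff dimension $2/\nu$ and packing dimension $1$. The same holds for its subset where $\muh(\xi)=2$.
\end{mainthm}

For instance, the numbers with the generic irrationality exponent $\mu=2$ and with $\mux=4$ form a set of Hausdorff dimension $1/2$. Our methods are metrical. They do not decide which of the zero-dimensional sets in Theorems~\ref{MainA} and~\ref{MainB} are empty.

\medbreak\noindent\textbf{Organization of the paper.}
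In Section~\ref{sec-bg} we attach to each rational approximation of $\xi$ an interval, its \emph{window}, and we express the three exponents in these terms. The digits of $\xi$ inside a window are almost determined by the preceding digits.

Section~\ref{sec-upper} contains all the upper bounds. We bound the dimensions in terms of the density of the union of the windows, and then we bound this density in terms of the exponents. Windows may overlap in complicated ways, and working with their union spares us from classifying the configurations.

In Section~\ref{sec-cantor} we show that, for suitable Cantor measures, almost every number has no long windows outside prescribed zones. Theorems~\ref{MainB} and~\ref{MainA} follow. Here we take two ideas from \cite{BL16}: the use of expansions with blocks of zeros in geometric progression, and the optimization over the asymptotic exponent.

Section~\ref{sec-classical} is devoted to Theorem~\ref{MainC}. There we must also exclude unwanted approximations \emph{inside} the prescribed zones, and we do so with the divisor bound.

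The case $(\tau,\nu)=(9/4,6)$ serves as a running example.

\medbreak\noindent\textbf{Note.}
All logarithms are to base $p$. Implied constants may depend on $p$ and on the prescribed exponents.

\section{Background material}\label{sec-bg}

\subsection{Primitive pairs and their windows}

Multiplying $\xi$ by a power of $p$ does not change its exponents, and both dimensions are countably stable and invariant under dilations. It is therefore enough to prove our theorems inside the set $\UU:=\Z_p^\times\setminus\Q$ of irrational units, and we assume from now on that $\xi\in\UU$. We write $\xi=\sum_{n\ge0}\xi_np^n$ with digits $\xi_n\in\{0,\dots,p-1\}$.

Let $\cP$ be the set of pairs $z=(x,y)$ of coprime integers with $x\ne0$ and $y\ge1$. For $z\in\cP$ we put
\begin{equation*}
h(z):=\log|xy|,\qquad H(z):=\log\max(|x|,y),\qquad v(z):=-\log|y\xi-x|_p.
\end{equation*}
Only the integer $v(z)$ depends on $\xi$. If $v(z)\ge1$, then $p\nmid xy$, because $\xi$ is a unit and $x,y$ are coprime. In that case
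\begin{equation}\label{determines}
\xi\equiv x/y\pmod{p^{v(z)}}.
\end{equation}

\begin{defi}
The \emph{window} of $z$ is the open interval $W(z):=(h(z),v(z))$. It is empty when $v(z)\le h(z)$.
\end{defi}

For a power series in place of $\xi$, the corresponding objects are the square blocks of the Pad\'e table, that is, the blocks of vanishing shifted Hankel determinants. We borrow their usual name.

Only finitely many $z\in\cP$ have $h(z)\le T$, so we may define
\begin{equation*}
M(T):=\max\{2v(z)-h(z):\ z\in\cP,\ h(z)\le T\},\qquad T\ge0.
\end{equation*}
Limits over $z\in\cP$ are taken as $h(z)\to\infty$. The last formula below accounts for the multiples $p^jz$, whose role for the uniform exponent already appears in \cite{BS24}.

\begin{lem}\label{exponents}
For every $\xi\in\UU$ we have
\begin{equation*}
\mu(\xi)=\limsup_{z\in\cP}\frac{v(z)}{H(z)},\qquad
\mux(\xi)=\limsup_{z\in\cP}\frac{2v(z)}{h(z)},\qquad
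\muh(\xi)=1+\liminf_{T\to\infty}\frac{M(T)}T.
\end{equation*}
\end{lem}

\begin{proof}
An integer pair $(x,y)$ with $xy\ne0$ has the form $gz$ with $z\in\cP$ and $g\in\Z\setminus\{0\}$. If $|g|_p=p^{-j}$, then $y\xi-x$ has valuation $v(z)+j$, and $|g|\ge p^j$. Put $X^2=p^T$. Under the first condition of \eqref{mult}, twice the largest possible valuation of $y\xi-x$ is thus
\begin{equation*}
\max\{2v(z)+2j:\ z\in\cP,\ j\in\Z_{\ge0},\ h(z)+2j\le T\}=T+M(T)+O(1).
\end{equation*}
This gives the formula for $\muh$, and also $\mux(\xi)=1+\limsup M(T)/T$.

Taking $T=h(z)$ we get $\mux(\xi)\ge\limsup2v(z)/h(z)$. Conversely, let $0<c<\mux(\xi)-1$; such $c$ exist by \eqref{trivial}. For arbitrarily large $T$ there is $z$ with $2v(z)-h(z)\ge cT\ge ch(z)$. Infinitely many different $z$ occur, since $2v(z)-h(z)$ is unbounded along them. Hence $\limsup2v(z)/h(z)\ge1+c$.

For $\mu$, put $X=p^T$. Pairs with $xy=0$ give a valuation at most $T$, so the largest valuation under the first condition of \eqref{classical} is
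\begin{equation*}
T+\max\{v(z)-H(z):\ z\in\cP,\ H(z)\le T\}+O(1),
\end{equation*}
and we conclude in the same way.
\end{proof}

\subsection{Counting pairs in a residue class}

We need a classical bound for primitive lattice points.

\begin{lem}\label{count}
Let $c\in\Z_p$ and $n\in\Z_{\ge0}$. Consider the pairs $z=(x,y)\in\cP$ such that $x\equiv cy\pmod{p^n}$.
\begin{enumerate}
\item At most $1+4ABp^{-n}$ of them satisfy $|x|\le A$ and $y\le B$.
\item At most $5p(n+1)$ of them satisfy $h(z)\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the pairs in (1) by their angle with the horizontal axis. The determinant of two consecutive pairs is a nonzero multiple of $p^n$, so they span with the origin a triangle of area at least $p^n/2$. These triangles have disjoint interiors and lie in $[-A,A]\times[0,B]$, which proves (1).

If $h(z)\le n$, then $p^{j-1}<y\le p^j$ and $|x|\le p^{n-j+1}$ for some $j\in\{0,\dots,n\}$. By (1), each $j$ accounts for at most $1+4p\le5p$ pairs.
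\end{proof}

\subsection{Dimensions in $\Z_p$}

The balls of $\Z_p$ are the residue classes modulo powers of $p$, and a set of diameter $p^{-n}$ lies in a single class modulo $p^n$. The packing dimension of $E$ is the infimum of the $s$ such that $E$ is a countable union of sets of upper box dimension at most $s$; see \cite{Tri82,Fal14}. The following facts are standard.

\begin{lem}\label{dimfacts}
\begin{enumerate}
\item Let $E_N\subset\Z_p$ meet at most $p^{sN}$ classes modulo $p^N$, for all large $N$. Then $\dimH\limsup_NE_N\le s$ and $\dimP\liminf_NE_N\le s$.
\item Let $\fm$ be a Borel probability measure on $\Z_p$ which gives mass at most $p^{-g(n)}$ to every class modulo $p^n$. Then every set $E$ of positive outer measure satisfies $\dimH E\ge\liminf g(n)/n$ and $\dimP E\ge\limsup g(n)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first bound holds because $\sum_Np^{sN}p^{-s'N}$ converges for $s'>s$. The second holds because each set $\bigcap_{N\ge N_0}E_N$ has upper box dimension at most $s$. In (2), the first bound is the mass distribution principle. For the second, any countable cover of $E$ has a member of outer measure $\gamma>0$, and this member meets at least $\gamma p^{g(n)}$ classes modulo $p^n$ for every $n$.
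\end{proof}

\section{The density of the windows}\label{sec-upper}

Fix $\eta>0$. For $\xi\in\UU$, let $U=U_\eta(\xi)$ be the union of the windows $W(z)$ such that $v(z)\ge(1+\eta)h(z)$. Let $m(T)$ be the Lebesgue measure of $U\cap[0,T]$, and put
\begin{equation*}
\delta^-_\eta(\xi):=\liminf_{T\to\infty}\frac{m(T)}T,\qquad
\delta^+_\eta(\xi):=\limsup_{T\to\infty}\frac{m(T)}T.
\end{equation*}
These limits are unchanged if $T$ runs over the integers.

\subsection{From densities to dimensions}

\begin{prop}\label{covering}
For $0\le\delta\le1$ we have
\begin{equation*}
\dimH\{\xi:\delta^+_\eta(\xi)\ge\delta\}\le1-\delta,\qquad
\dimP\{\xi:\delta^-_\eta(\xi)\ge\delta\}\le1-\delta.
\end{equation*}
\end{prop}

\begin{proof}
Fix $0<\eps<1$, and for an integer $N\ge1$ let $E_N$ be the set of $\xi$ with $m(N)\ge(\delta-\eps)N$. The two sets in the statement lie in $\limsup E_N$ and $\liminf E_N$ respectively. By Lemma~\ref{dimfacts}, it suffices to show that $E_N$ meets at most $p^{(1-\delta+3\eps)N}$ classes modulo $p^N$ when $N$ is large.
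\smallbreak

\noindent\textbf{Step 1: boundedly many windows suffice.}
Let $\xi\in E_N$. The set $U\cap(\eps N,N)$ has measure at least $(\delta-2\eps)N$. It is a finite union of intervals $W(z)\cap(\eps N,N)$ with $v(z)\ge(1+\eta)h(z)$. Choose a minimal subfamily with the same union, coming from pairs $z_1,\dots,z_k$.

By minimality, no point lies in three of these intervals, at most one of them starts at $\eps N$, and at most one ends at $N$. Each of the others is a whole window with $h(z_i)>\eps N$, and so has length at least $\eta\eps N$. Consequently $k\le K:=2+\lceil2/(\eta\eps)\rceil$.

Put $m_i:=\lceil h(z_i)\rceil$ and $n_i:=\min(v(z_i),N)$, and discard the indices with $m_i\ge n_i$. Let $J$ be the union of the sets $\{m_i,\dots,n_i-1\}$. Rounding removes a length less than $1$ from each interval, whence
\begin{equation*}
\#J\ge(\delta-2\eps)N-K.
\end{equation*}

\noindent\textbf{Step 2: counting residues.}
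There are at most $(K+1)(N+1)^{2K}$ possible lists $(m_i,n_i)_i$. Fix one, and reveal the digits $\xi_0,\dots,\xi_{N-1}$ in order. When the first $m_i$ digits are known, Lemma~\ref{count}(2) leaves at most $5p(N+1)$ possibilities for $z_i$, because $h(z_i)\le m_i\le v(z_i)$. Once $z_i$ is chosen, \eqref{determines} gives the digits of index $m_i,\dots,n_i-1$. Thus only the digits with index outside $J$ remain to be chosen. In all, the number of classes met by $E_N$ is at most
\begin{equation*}
(K+1)(N+1)^{2K}\bigl(5p(N+1)\bigr)^K\,p^{(1-\delta+2\eps)N+K}.
\end{equation*}
Since $K$ does not depend on $N$, this is at most $p^{(1-\delta+3\eps)N}$ for large $N$.
\end{proof}

\subsection{From exponents to densities}

For $\tau>2$ and $\tau\le\nu\le\infty$ we define
\begin{equation}\label{defP}
P(\tau,\nu):=
\begin{cases}
\dfrac{(3-\tau)\nu-2}{2(\nu-\tau)}&\text{if }\nu<\infty\text{ and }(3-\tau)\nu>2,\\[8pt]
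(3-\tau)/2&\text{if }\nu=\infty\text{ and }\tau<3,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case we have $\tau<3$, and also $\nu>\tau$ because $(3-\tau)\tau<2$. We agree that $2/\infty=0$.

\begin{prop}\label{density}
Let $\xi\in\UU$, and put $\tau:=\muh(\xi)$ and $\nu:=\mux(\xi)$.
\begin{enumerate}
\item If $\nu>2(1+\eta)$, then $1-\delta^+_\eta(\xi)\le\dfrac2\nu\bigl(1-\delta^-_\eta(\xi)\bigr)$.
\item If $\tau>2(1+\eta)$, then $1-\delta^-_\eta(\xi)\le P(\tau,\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\ell:=\delta^-_\eta(\xi)$, and abbreviate $h(z),v(z)$ to $h,v$. If $W(z)$ is a nonempty window contained in $U$, then
\begin{equation}\label{gain}
m(v)=m(h)+v-h\ge(\ell-o(1))h+v-h\qquad\text{as }h\to\infty.
\end{equation}

(1) By Lemma~\ref{exponents} there is a sequence of pairs with $h\to\infty$ and $h/v\to2/\nu$. Their windows eventually lie in $U$, and it remains to divide \eqref{gain} by $v$.

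(2) We may assume that $\ell<1$. Then the complement of $U$ in $[0,\infty)$ is unbounded. The ratio $m(T)/T$ is nondecreasing on each component of the open set $U$. Replacing points of $U$ by the left ends of their components, we therefore find a sequence $T\to\infty$ such that
\begin{equation*}
T\notin U\qquad\text{and}\qquad m(T)/T\to\ell.
\end{equation*}
For each such $T$, choose a pair $z$ which attains the maximum $M(T-1)$. By Lemma~\ref{exponents},
\begin{equation*}
h<T\qquad\text{and}\qquad 2v-h\ge(\tau-1-o(1))T.
\end{equation*}
In particular $2v-h\to\infty$, so each pair occurs only finitely often and $h\to\infty$. Moreover $2v\ge(\tau-o(1))h$, so $W(z)\subset U$ for large $T$. Since $h<T$ and $T\notin U$, we must have $v\le T$.

Pass to a subsequence along which $h/T\to\alpha$ and $v/T\to\beta$. From the above and from \eqref{gain} we obtain
\begin{equation*}
0\le\alpha\le\beta\le1,\qquad 2\beta-\alpha\ge\tau-1,\qquad \ell\ge\ell\alpha+\beta-\alpha.
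\end{equation*}
The first two relations give $\alpha\le3-\tau<1$. Hence
\begin{equation}\label{half}
\ell\ge\frac{\beta-\alpha}{1-\alpha}\ge\frac{\tau-1-\alpha}{2(1-\alpha)}=\frac12+\frac{\tau-2}{2(1-\alpha)},
\end{equation}
and the right-hand side increases with $\alpha$.

If $\nu=\infty$, the bound $\alpha\ge0$ yields $1-\ell\le(3-\tau)/2$. If $\nu<\infty$, Lemma~\ref{exponents} gives $2\beta\le\nu\alpha$, so that $\alpha\ge(\tau-1)/(\nu-1)$. This forces $\nu>\tau$, and \eqref{half} becomes
\begin{equation*}
1-\ell\le\frac12-\frac{(\tau-2)(\nu-1)}{2(\nu-\tau)}=\frac{(3-\tau)\nu-2}{2(\nu-\tau)}.
\end{equation*}
In both cases the bound is positive, since $\ell<1$, and so it equals $P(\tau,\nu)$.
\end{proof}

\begin{rem}
The term $1/2$ in \eqref{half} is responsible for the jump in Theorem~\ref{MainA}. If a window has length $s$, then $2v-h=v+s$. The multiples of its pair therefore beat the generic exponent for only $s$ further units of $T$ after the end of the window.
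\end{rem}

\begin{rem}
These multiples are essential. Suppose that, for some $\omega>2$, system \eqref{mult} has a solution in \emph{coprime} integers for every large $X$. Then $U_\eta(\xi)$ contains a half-line for $\eta=\omega/2-1$. By Proposition~\ref{covering}, such numbers $\xi$ form a set of packing dimension $0$.
\end{rem}

\section{Cantor measures and the uniform exponent}\label{sec-cantor}

\subsection{Free zones and frozen zones}

\begin{defi}
A \emph{schedule} is a sequence of integers
\begin{equation*}
1=v_0<h_1\le v_1<h_2\le v_2<\cdots
\end{equation*}
such that $h_k\ge\kappa v_{k-1}$ for all $k\ge1$ and some $\kappa>1$. We call $[v_{k-1},h_k]$ a \emph{free zone} and $[h_k,v_k]$ a \emph{frozen zone}. We denote by $f(n)$ the measure of the part of $[0,n]$ which lies in free zones.

A Borel probability measure $\fm$ on $\Z_p^\times$ is \emph{adapted} to the schedule if there is $C\ge1$ such that
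\begin{equation}\label{adapted}
\fm(c+p^n\Z_p)\le C\,p^{v_{k-1}-n}\,\fm(c+p^{v_{k-1}}\Z_p)
\end{equation}
for all $k\ge1$, all $c\in\Z_p$ and all integers $n\in[v_{k-1},h_k]$.
\end{defi}

\begin{lem}\label{mass}
Let $\fm$ be an adapted measure. Then $\fm(\UU)=1$, and every set $E$ of positive outer measure satisfies
\begin{equation*}
\dimH E\ge\liminf_{k\to\infty}\frac{f(h_k)}{v_k},\qquad
\dimP E\ge\limsup_{k\to\infty}\frac{f(h_k)}{h_k}.
\end{equation*}
\end{lem}

\begin{proof}
Let $v_{k-1}\le n\le v_k$. Iterating \eqref{adapted}, we see that a class modulo $p^n$ has mass at most $C^kp^{-f(n)}$. Here $k=O(1+\log n)$, since $v_{k-1}\ge\kappa^{k-1}$. Taking $n=h_k$ and noting that $f(h_k)\ge(1-1/\kappa)h_k$, we find that $\fm$ has no atoms. Hence $\fm(\UU)=1$.

The ratio $f(n)/n$ is nondecreasing on free zones and nonincreasing on frozen zones, and $f(v_k)=f(h_k)$. The two bounds now follow from Lemma~\ref{dimfacts}(2).
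\end{proof}

The next result says that the long windows of a typical number stay inside the frozen zones, up to a small error.

\begin{prop}\label{confine}
Let $\fm$ be an adapted measure. For $\fm$-almost every $\xi$ and every $\eps>0$, all but finitely many $z\in\cP$ satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $v(z)\le(1+\eps)h(z)$;
\item[(ii)] $h(z)\ge(1-\eps)h_k$ and $v(z)\le(1+\eps)v_k$, where $k$ is the index such that $v_{k-1}\le h(z)<v_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j\ge1$ be an integer, put $n:=j+\lceil\sqrt j\,\rceil$, and suppose that $[j,n]$ lies in a free zone $[v_{k-1},h_k]$. Let $B_j$ be the set of $\xi$ for which some $z\in\cP$ has $h(z)\le j$ and $v(z)\ge n$.

A class modulo $p^{v_{k-1}}$ contains $p^{j-v_{k-1}}$ classes modulo $p^j$. In each of these, $B_j$ meets at most $5p(j+1)$ classes modulo $p^n$, by Lemma~\ref{count}(2) and \eqref{determines}. Summing \eqref{adapted} over all these classes gives
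\begin{equation*}
\fm(B_j)\le5Cp\,(j+1)\,p^{-\sqrt j}.
\end{equation*}
By the Borel--Cantelli lemma, almost every $\xi$ lies in only finitely many $B_j$.

Fix such a $\xi$. We may assume that $1+\eps\le\kappa$, since decreasing $\eps$ strengthens the statement. Taking $j=\lceil t\rceil$, we see that for large $t$ the interval $[t,(1+\eps)t]$ cannot lie both in a free zone and in the closure of a window.

Now let $z$ fail (i), with $h=h(z)$ large, and let $v_{k-1}\le h<v_k$. If $h<(1-\eps)h_k$, then $[h,(1+\eps)h]$ lies in $[v_{k-1},h_k]$ and in $[h,v(z)]$, which is impossible. If $v(z)>(1+\eps)v_k$, then $[v_k,(1+\eps)v_k]$ lies in $[v_k,h_{k+1}]$ and in $[h,v(z)]$, which is impossible as well. Hence (ii) holds.
\end{proof}

\begin{cor}\label{exact}
Let $\fm$ be an adapted measure. Assume that the limits
\begin{equation*}
\nu:=\lim_{k\to\infty}\frac{2v_k}{h_k},\qquad \lambda:=\lim_{k\to\infty}\frac{2v_k-h_k}{h_{k+1}}
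\end{equation*}
exist and are finite. Assume also that, for almost every $\xi$ and every $k\ge1$, there is $z_k\in\cP$ with $h(z_k)\le h_k$ and $v(z_k)\ge v_k$. Then, for almost every $\xi$,
\begin{equation*}
\mux(\xi)=\nu\qquad\text{and}\qquad\muh(\xi)=1+\max(1,\lambda).
\end{equation*}
\end{cor}

\begin{proof}
We use Lemma~\ref{exponents} throughout. Since $v(z_k)\to\infty$, we have $h(z_k)\to\infty$, and so $\mux(\xi)\ge\nu$. Let $0<\eps<1/2$. As $\nu\ge2$, Proposition~\ref{confine} gives $\mux(\xi)\le\nu(1+\eps)/(1-\eps)$. This proves the first equality.

If $h_k\le T<h_{k+1}$, then $M(T)/T\ge(2v_k-h_k)/h_{k+1}$. Together with \eqref{trivial}, this gives $\muh(\xi)\ge1+\max(1,\lambda)$.

For the converse, take $T_k:=(1-2\eps)h_{k+1}$ and let $h(z)\le T_k$. If $z$ is one of the finitely many exceptions in Proposition~\ref{confine}, then $2v(z)-h(z)$ is bounded independently of $k$. If $z$ satisfies (i), then $2v(z)-h(z)\le(1+2\eps)T_k$. If $z$ satisfies (ii) with index $j$, then $(1-\eps)h_j\le T_k$, so that $j\le k$ and
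\begin{equation*}
2v(z)-h(z)\le2v_j-h_j+3\eps v_j\le(\lambda+3\eps+o(1))h_{k+1}\qquad\text{as }k\to\infty.
\end{equation*}
Therefore
\begin{equation*}
\liminf_{T\to\infty}\frac{M(T)}T\le\max\Bigl(1+2\eps,\ \frac{\lambda+3\eps}{1-2\eps}\Bigr),
\end{equation*}
and we let $\eps$ tend to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{MainB}}

Choose $0<\eta<\tau/2-1$. Propositions~\ref{covering} and~\ref{density} give
\begin{equation}\label{upperB}
\dimH E(\tau,\nu)\le\frac2\nu P(\tau,\nu),\qquad\dimP E(\tau,\nu)\le P(\tau,\nu).
\end{equation}
By \eqref{defP}, these are the values announced in the theorem. It remains to prove the reverse inequalities when $(3-\tau)\nu>2$. Put
\begin{equation*}
\theta:=\frac\nu2,\qquad r:=\frac{\nu-1}{\tau-1}.
\end{equation*}
The condition $(3-\tau)\nu>2$ is equivalent to $r>\theta$, and we have $\theta>1$. For a large enough constant $A$, the integers
\begin{equation*}
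h_k:=\lfloor Ar^k\rfloor,\qquad v_k:=\lfloor A\theta r^k\rfloor\qquad(k\ge1)
\end{equation*}
thus form a schedule, together with $v_0=1$.

We choose the digits of $\xi$ as follows. We set $\xi_0=1$, and $\xi_n=0$ whenever $h_k\le n<v_k$ for some $k$. All other digits are independent and uniformly distributed. The law $\fm$ of $\xi$ is adapted, with $C=1$. The pair
\begin{equation*}
z_k:=\Bigl(\,\sum_{n<h_k}\xi_np^n,\ 1\Bigr)\in\cP
\end{equation*}
satisfies $h(z_k)\le h_k$ and $v(z_k)\ge v_k$. Moreover $2v_k/h_k\to\nu$ and
\begin{equation*}
\frac{2v_k-h_k}{h_{k+1}}\to\frac{\nu-1}r=\tau-1>1.
\end{equation*}
By Corollary~\ref{exact}, almost every $\xi$ belongs to $E(\tau,\nu)$. Finally,
\begin{equation*}
\frac{f(h_k)}{h_k}=1-\frac1{h_k}\Bigl(1+\sum_{j=1}^{k-1}(v_j-h_j)\Bigr)
\longrightarrow1-\frac{\theta-1}{r-1}=\frac{(3-\tau)\nu-2}{2(\nu-\tau)}=P(\tau,\nu).
\end{equation*}
Lemma~\ref{mass} now shows that equality holds in \eqref{upperB}.\qed

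\begin{ex}\label{running}
Take $\tau=9/4$ and $\nu=6$, so that $\theta=3$ and $r=4$. We may choose $h_k=4^k$ and $v_k=3\cdot4^k$. The pair $z_k$ gives $M(T)\ge5\cdot4^k$ until the next pair becomes available, near $T=4\cdot4^k$. This accounts for the value $\muh=1+5/4$. Asymptotically, one third of the first $4^k$ digits are free, and one ninth of the first $3\cdot4^k$ digits. Accordingly $\dimP E(9/4,6)=1/3$ and $\dimH E(9/4,6)=1/9$.
\end{ex}

\subsection{Proof of Theorem~\ref{MainA}}

We first maximize the two formulas of Theorem~\ref{MainB}.

\begin{lem}\label{optimize}
Let $2<\tau<3$. Then $\frac2\nu P(\tau,\nu)\le D(\tau)$ for all $\nu\in[\tau,\infty]$, with equality for some finite $\nu$. Moreover $P(\tau,\nu)\le(3-\tau)/2$, and $P(\tau,\nu)\to(3-\tau)/2$ as $\nu\to\infty$.
\end{lem}

\begin{proof}
Put $c:=(\tau-1)(\tau-2)$, so that $0<c<2$. For $\tau<\nu<\infty$, put $w:=1-\tau/\nu$, which ranges over $(0,1)$. Then
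\begin{equation*}
\frac{(3-\tau)\nu-2}{\nu(\nu-\tau)}=\frac{(1-w)(2w-c)}{\tau^2w}
=\frac{2+c-2w-c/w}{\tau^2}\le\frac{2+c-2\sqrt{2c}}{\tau^2}=D(\tau),
\end{equation*}
with equality at $w=\sqrt{c/2}$. Since $D(\tau)>0$, the corresponding $\nu$ satisfies $(3-\tau)\nu>2$. The second assertion follows from the identity
\begin{equation*}
\frac{(3-\tau)\nu-2}{2(\nu-\tau)}=\frac{3-\tau}2-\frac c{2(\nu-\tau)}.
\end{equation*}
Both inequalities are clear in the other cases of \eqref{defP}.
\end{proof}

Let $2<\tau\le3$ and fix $0<\eta<\tau/2-1$. The function $D$ decreases on $(2,3]$, and $P(\tau',\nu)=0$ for $\tau'\ge3$. By Proposition~\ref{density} and Lemma~\ref{optimize}, every $\xi$ with $\muh(\xi)\ge\tau$ therefore satisfies
\begin{equation*}
\delta^+_\eta(\xi)\ge1-D(\tau),\qquad\delta^-_\eta(\xi)\ge1-\frac{3-\tau}2,
\end{equation*}
whatever the value of $\mux(\xi)$. Proposition~\ref{covering} then gives the upper bounds in Theorem~\ref{MainA}, and this finishes the case $\tau=3$.

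For $\tau<3$, the set $\{\xi:\muh(\xi)=\tau\}$ contains every $E(\tau,\nu)$. The lower bounds thus follow from Theorem~\ref{MainB} and Lemma~\ref{optimize}.

Lastly, $\{\xi:\muh(\xi)>2\}$ is the union of the sets $\{\xi:\muh(\xi)\ge2+1/n\}$. Their Hausdorff and packing dimensions both increase to $1/2$.\qed

\begin{ex}
For $\tau=9/4$ we obtain $D(\tau)=(37-8\sqrt{10})/81=0.144\ldots$ This is larger than the value $1/9$ of Example~\ref{running}. It is attained for $\nu=\tau/\bigl(1-\sqrt{5/32}\bigr)=3.72\ldots$
\end{ex}

\section{The classical exponent}\label{sec-classical}

In this section we prove Theorem~\ref{MainC}. Fix $2\le\omega\le\nu\le2\omega$ and put
\begin{equation*}
\alpha:=\frac{\nu}{2\omega}\in\Bigl[\frac12,1\Bigr].
\end{equation*}
We shall use approximations $(x,y)$ for which $\log x$ is close to $\alpha\log(xy)$.

\subsection{Approximations of prescribed shape}

For $c\in\Z_p^\times$ and positive integers $n,a,b$, let $R(c,n;a,b)$ be the set of $(x,y)\in\cP$ such that
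\begin{equation*}
1\le x\le p^a,\qquad1\le y\le p^b,\qquad x\equiv cy\pmod{p^n}.
\end{equation*}
All these pairs satisfy $p\nmid xy$.

\begin{lem}\label{many}
For each $n\ge1$ there is $b_0(n)$ such that $\#R(c,n;a,b)\ge\frac14p^{a+b-n}$ whenever $c\in\Z_p^\times$ and $a\ge b\ge b_0(n)$.
\end{lem}

\begin{proof}
Assume that $a\ge b\ge n$, and put $\rho:=1-1/p\ge1/2$. Exactly $\rho p^{a+b-n}$ integer pairs satisfy the three conditions above together with $p\nmid y$. A prime $q$ which divides both entries of such a pair satisfies $q\ne p$ and $q\le p^b$. After division by $q$ the congruence still holds, so $q$ divides at most
\begin{equation*}
\Bigl(\frac{\rho p^b}q+1\Bigr)\Bigl(\frac{p^{a-n}}q+1\Bigr)
\end{equation*}
of the pairs. The sum of $q^{-2}$ over all primes is less than $0.46$. Hence
\begin{equation*}
\#R(c,n;a,b)\ge0.54\,\rho\,p^{a+b-n}-O\bigl(b\,(p^b+p^{a-n})\bigr)
\ge\bigl(0.27-O(b\,p^{n-b})\bigr)p^{a+b-n}.\qedhere
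\end{equation*}
\end{proof}

Starting from $v_0=1$, we choose inductively integers $a_k\ge b_k\ge b_0(v_{k-1})$ such that
\begin{equation}\label{sparse}
h_k:=a_k+b_k\ge(k+1)v_{k-1},\qquad\Bigl|\frac{a_k}{h_k}-\alpha\Bigr|\le\frac1k,
\end{equation}
and we put $v_k:=\lceil\nu h_k/2\rceil$. This defines a schedule.

Next we define a random number $\xi$. Put $c_0:=1$. Given $c_{k-1}$, pick $z_k=(x_k,y_k)$ uniformly in $R(c_{k-1},v_{k-1};a_k,b_k)$ and put $c_k:=x_k/y_k\in\Z_p^\times$. Since $c_k\equiv c_{k-1}\pmod{p^{v_{k-1}}}$, the sequence $(c_k)$ converges to some $\xi\in\Z_p^\times$, and
\begin{equation}\label{zk}
h(z_k)\le h_k,\qquad H(z_k)\le a_k,\qquad v(z_k)\ge v_k.
\end{equation}

Let $\fm$ be the law of $\xi$. The set from which $z_k$ is drawn depends only on the class of $\xi$ modulo $p^{v_{k-1}}$. Conditionally on this class, and for $v_{k-1}\le n\le h_k$, Lemmas~\ref{count}(1) and~\ref{many} show that a given class modulo $p^n$ has probability at most
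\begin{equation*}
\frac{1+4p^{h_k-n}}{\frac14p^{h_k-v_{k-1}}}\le20\,p^{v_{k-1}-n}.
\end{equation*}
Thus $\fm$ is adapted. Corollary~\ref{exact} applies with $\lambda=0$, and gives almost surely
\begin{equation}\label{twoexp}
\mux(\xi)=\nu,\qquad\muh(\xi)=2.
\end{equation}

\subsection{Windows inside a frozen zone}

Proposition~\ref{confine} is not enough to compute $\mu(\xi)$. A pair whose window lies inside $[h_k,v_k]$ might have better balanced entries than $z_k$, and so a larger ratio $v/H$. We show that few choices of $z_k$ allow such a pair.

Fix $\eps>0$. Call a pair of integers $(X,Y)\in[1,p^{a_k}]\times[1,p^{b_k}]$ \emph{crowded} at stage $k$ if there are $z=(x,y)\in\cP$ and an integer $n\le v_k$ such that
\begin{equation}\label{crowded}
h(z)\le n-\eps h_k,\qquad Xy-Yx\ne0,\qquad p^n\mid Xy-Yx.
\end{equation}

\begin{lem}\label{rare}
As $k\to\infty$, the number of crowded pairs at stage $k$ is at most $p^{(1-\eps+o(1))h_k}$.
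\end{lem}

\begin{proof}
With the notation of \eqref{crowded}, put $i:=\lceil\log|x|\rceil$ and $j:=\lceil\log y\rceil$, and write $Xy-Yx=p^nd$. Then $i+j\le n-\eps h_k+2$. There are $O(h_k^3)$ possible triples $(i,j,n)$, and we fix one of them.
\smallbreak

$\bullet$ Suppose that $a_k+j\ge b_k+i$. Then $0<|d|\le2p^{a_k+j-n}$, so the number of possible triples $(Y,x,d)$ is at most
\begin{equation*}
p^{b_k}\cdot2p^i\cdot4p^{a_k+j-n}\le8p^{(1-\eps)h_k+2}.
\end{equation*}
Each triple determines the nonzero integer $Xy=Yx+p^nd$, which is at most $p^{a_k+v_k}$. By the divisor bound \cite[Theorem~315]{HW08}, a positive integer $N$ has $N^{o(1)}$ divisors. This leaves $p^{o(h_k)}$ values for $X$.
\smallbreak

$\bullet$ Suppose that $a_k+j<b_k+i$. Then $0<|d|\le2p^{b_k+i-n}$, and there are at most $4p^{(1-\eps)h_k+2}$ triples $(X,y,d)$. Each of them determines the nonzero integer $Yx$, of absolute value at most $p^{b_k+v_k}$. This leaves $p^{o(h_k)}$ values for $Y$.
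\end{proof}

\begin{prop}\label{muexact}
Almost surely $\mu(\xi)=\omega$.
\end{prop}

\begin{proof}
By \eqref{zk} and Lemma~\ref{exponents}, we have $\mu(\xi)\ge\lim v_k/a_k=\nu/(2\alpha)=\omega$.

For the converse, fix a rational number $0<\eps<1/2$. By Lemma~\ref{many} and \eqref{sparse}, a given pair is chosen as $z_k$ with probability at most $4p^{v_{k-1}-h_k}=p^{(-1+o(1))h_k}$. By Lemma~\ref{rare}, the probability that $z_k$ is crowded is then at most $p^{(-\eps+o(1))h_k}$. This is summable, so almost surely $z_k$ is not crowded for large $k$.

Let $z=(x,y)\in\cP$ satisfy $v(z)>(1+4\eps)h(z)$, with $h(z)$ large. We apply Proposition~\ref{confine} with $\eps/\nu$ in place of $\eps$. Since $v_k\le\nu h_k$, there is a large $k$ such that
\begin{equation}\label{located}
h(z)\ge(1-\eps)h_k\ge h_k/2,\qquad v(z)\le v_k+\eps h_k.
\end{equation}
Put $n:=\min(v(z),v_k)$. Then
\begin{equation*}
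n-h(z)\ge v(z)-h(z)-\eps h_k>4\eps h(z)-\eps h_k\ge\eps h_k.
\end{equation*}
Both $y\xi-x$ and $y_k\xi-x_k$ are divisible by $p^n$, hence so is $x_ky-y_kx$. As $z_k$ is not crowded, this integer is zero, which means that $z=z_k$. From \eqref{located} we then get
\begin{equation*}
H(z)\ge\log x_k\ge h(z)-b_k\ge a_k-\eps h_k,
\qquad\text{so}\qquad
\frac{v(z)}{H(z)}\le\frac{v_k+\eps h_k}{a_k-\eps h_k}.
\end{equation*}
All other pairs with $h(z)$ large satisfy $v(z)\le(1+4\eps)h(z)\le2(1+4\eps)H(z)$. Therefore
\begin{equation*}
\mu(\xi)\le\max\Bigl(2+8\eps,\ \frac{\nu/2+\eps}{\alpha-\eps}\Bigr)
\end{equation*}
almost surely. Letting $\eps$ tend to $0$ gives $\mu(\xi)\le\max(2,\omega)=\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{MainC}}

By \eqref{twoexp} and Proposition~\ref{muexact}, the set where $(\mu,\mux,\muh)=(\omega,\nu,2)$ has full $\fm$-measure. By \eqref{sparse} we have $f(h_k)/h_k\to1$. Lemma~\ref{mass} shows that this set has packing dimension $1$ and Hausdorff dimension at least $2/\nu$.

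The matching upper bound is
\begin{equation}\label{upperC}
\dimH\{\xi:\mux(\xi)\ge\nu\}\le2/\nu.
\end{equation}
It is trivial for $\nu=2$. For $\nu>2$, choose $0<\eta<\nu/2-1$. Proposition~\ref{density}(1) gives $\delta^+_\eta(\xi)\ge1-2/\nu$ on this set, and Proposition~\ref{covering} applies.\qed
\medbreak

We end with the metrical form of the result of \cite{BS24} on the ratio of the two asymptotic exponents.

\begin{cor}
For $1\le C\le2$, the set $\{\xi:\mux(\xi)=C\mu(\xi)\}$ has Hausdorff dimension $1/C$.
\end{cor}

\begin{proof}
On this set $\mux\ge2C$, so \eqref{upperC} gives the upper bound. The lower bound is the case $(\omega,\nu)=(2,2C)$ of Theorem~\ref{MainC}.
\end{proof}

\end{document}
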